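\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Leb{\mathrm{Leb}}
\def\DC{\mathrm{DC}}
\def\dist{\mathrm{dist}}

\begin{document}

\title[Persistently non-polyhedral rotation sets]
{Persistently non-polyhedral rotation sets for conservative diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\geq 4$ we find an open set of smooth volume-preserving diffeomorphisms of the $d$-torus all of whose rotation sets have uncountably many extreme points. The same holds for Hamiltonian diffeomorphisms in even dimensions at least four, and for volume-preserving diffeomorphisms of the three-torus with zero flux. Thus the theorem that a generic conservative homeomorphism has a stable rational polytope as its rotation set fails in the smooth category. The extreme points come from KAM tori whose twist is parallel to a supporting hyperplane.
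\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
This paper concerns the shape of the rotation set of a generic diffeomorphism of $\T^d=\R^d/\Z^d$. Let $f$ be a homeomorphism of $\T^d$ homotopic to the identity, and let $F$ be a lift. The \emph{rotation set} $\rho(F)$ of Misiurewicz and Ziemian \cite{MZ89} consists of all limits
$$
\lim_{i\to\infty}\frac{F^{n_i}(z_i)-z_i}{n_i},\qquad z_i\in\R^d,\quad n_i\to\infty .
$$
The displacement $\Delta_F=F-\mathrm{id}$ is a function on $\T^d$, and the \emph{rotation vector} of an invariant probability measure $\mu$ is $\int\Delta_F\,d\mu$. Every point of $\rho(F)$ is the rotation vector of such a measure. We use the following terms.
\begin{itemize}
\item A point $v\in\rho(F)$ is \emph{exposed} if some linear function attains its maximum over $\rho(F)$ at $v$ only. It is then an extreme point of the convex hull of $\rho(F)$.
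\item The rotation set is \emph{stable} in a given space of maps if $\rho(F')=\rho(F)$ for all $f'$ near $f$ in that space, where $F'$ is the lift near $F$.
\end{itemize}

On the circle, the rotation number is rational and stable on an open and dense set of diffeomorphisms, in every class of differentiability. On $\T^2$, Kwapisz realized all rational polygons as rotation sets \cite{Kw92} and gave an example with infinitely many vertices \cite{Kw95}. Further non-polygonal examples occur at exceptional parameters in the family of Boyland, de Carvalho and Hall \cite{BCH16}. Small $C^0$ perturbations destroy all such examples. Indeed, Passeggi \cite{Pa14} proved that the rotation set is a stable rational polygon for an open and dense set of homeomorphisms of $\T^2$, and Guih\'eneuf and Koropecki \cite{GK17} proved the same in the area-preserving case. Bonomo, Lima and Varandas \cite{BLV21} extended the conservative theorem to every dimension: for an open and dense set of volume-preserving homeomorphisms of $\T^d$ homotopic to the identity, the rotation set is a stable rational polytope.

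These proofs use perturbations that are small only in the $C^0$ topology. The problem of describing generic rotation sets in the $C^r$ category is raised, for $\T^2$, in \cite[\S 8]{BCH16}. In view of \cite{GK17,BLV21}, its conservative form on $\T^d$ is the following.

\begin{question}
Is the rotation set of a $C^r$-generic conservative diffeomorphism of $\T^d$ a rational polytope? Is it stable?
\end{question}

We show that for $r=\infty$ both answers are negative in higher dimensions. Say that a volume-preserving $f$ has \emph{zero flux} if $\int\Delta_F\,d\Leb=0$ for some lift. Let $\mathscr{G}^r$ be one of the following spaces of $C^r$ diffeomorphisms of $\T^d$ homotopic to the identity, with the $C^r$ topology:
\begin{enumerate}
\item[(I)] $d\geq4$, all volume-preserving diffeomorphisms;
\item[(II)] $d=3$, the volume-preserving diffeomorphisms with zero flux;
\item[(III)] $d\geq 4$ even, the diffeomorphisms with zero flux that preserve the standard symplectic form.
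\end{enumerate}
Near the identity, the smooth maps in (III) are exactly the Hamiltonian diffeomorphisms. Put $k=2$ in cases (I) and (II), and $k=d/2$ in case (III).

\begin{theorem}\label{thm1}
There is an integer $r_0$ such that, for $r_0\leq r\leq\infty$, the space $\mathscr{G}^r$ contains a non-empty open set $\mathscr{U}^r$ with the following property. For every $f\in\mathscr{U}^r$, the rotation set contains a set of exposed points of positive $(k-1)$-dimensional Hausdorff measure. Each of these points is irrational and is the rotation vector of exactly one invariant probability measure. That measure is carried by an invariant torus on which $f$ is conjugate to a Diophantine translation.
\end{theorem}

\begin{theorem}\label{thm2}
The set $\mathscr{U}^\infty$ can be taken inside any prescribed neighborhood of the identity, and so that none of its elements has a stable rotation set in $\mathscr{G}^\infty$.
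\end{theorem}

To our knowledge, no earlier example of a rotation set with infinitely many extreme points is known to keep this property under all small conservative perturbations. The persistence of invariant tori is classical; for volume-preserving maps it is due to Cheng and Sun \cite{CS90}, Herman (see \cite{Yo92}) and Xia \cite{Xi92}. Persistence puts vectors into the rotation set, but to make them extreme one has to bound the rotation of all other orbits. In case (III) the tori do not even confine those orbits. We proceed in four steps.
\begin{description}
\item[step 1] Choose an integrable map whose fastest tori have frequencies on a curved submanifold.
\item[step 2] For each nearby map, construct invariant tori up to a counterterm, with differentiable dependence on parameters.
\item[step 3] For a positive measure set of directions $u$, select a torus whose counterterm vanishes and whose average twist is orthogonal to $u$.
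\item[step 4] Add a coboundary to $\langle u,\Delta_F\rangle$ so that the result attains its maximum over $\T^d$ exactly on this torus.
\end{description}

Step 2 uses Moser's counterterms \cite{Mo67} in the manner of Herman and Sevryuk, see \cite{Yo92,BHS96,Fe04}, and the adapted frames of \cite{LGJV05,FM16}. Tori with degenerate twist, as in step 3, were studied in \cite{DL00,GHL14}. Step 4 is modelled on the classical proof that KAM tori of convex Lagrangians minimize the action, see \cite{Ma91}. For the effect of KAM tori on Mather's convex functions in that setting, see \cite{SX26}.

\subsection{Outline of the paper}
Write $\mathscr{P}^r$ for the set of $f\in\mathscr{G}^r$ such that the convex hull of the rotation set is a polytope, rational or not. It contains every map whose rotation set is a finite union of polytopes, and it is disjoint from $\mathscr{U}^r$.

\begin{corollary}
For $r_0\leq r\leq\infty$, the set $\mathscr{P}^r$ is not dense in $\mathscr{G}^r$.
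\end{corollary}

Step 1 is carried out in Section \ref{sec2}, where the three cases are put into a common form. Steps 2 and 3 occupy Section \ref{sec3}, whose outcome is Proposition \ref{prop3}. Section \ref{sec4} is devoted to step 4 and to the proofs of the theorems.

Our results leave part of the generic problem untouched. They say nothing about $\T^2$, about small $r$, or about perturbations that are not conservative. The condition on the flux in (II) and (III) is needed for the method, since a non-zero flux can displace the tori.

\section{Integrable models with curved frequencies}\label{sec2}
From now on, \emph{conservative} means volume-preserving in cases (I) and (II), and symplectic in case (III). Fix $t>0$. In each case we specify a splitting $d=n+m$, a ball $V\subset\R^m$, an embedding $j$ of $A=\T^n\times V$ into $\T^d$, and a smooth compactly supported map $\Omega:V\to\R^n$. We also specify, for $s$ in the cube $\Sigma=[-1,1]^{k-1}$, a unit vector $u(s)\in\R^k$ and a point $p_0(s)\in V$. Vectors of $\R^k$ are regarded as vectors of $\R^n$ or $\R^d$ by appending zeros.

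\smallskip
\noindent\emph{Cases (I) and (II).} Let $n=d-1$, $m=1$ and $V=(-4,4)$. In case (II) put $j(x,y)=(x,y/9)$. In case (I) put
$$
j(x,y)=\Bigl(x_1,\dots,x_{n-1},\ \tfrac{\sqrt{y+5}}{10}\cos2\pi x_n,\ \tfrac{\sqrt{y+5}}{10}\sin 2\pi x_n\Bigr).
$$
Choose an even, smooth, compactly supported $\chi:V\to[0,1]$ with $\chi^{-1}(1)=[-\frac32,\frac32]$ and $\int\chi(y)\cos y\,dy=0$. This is possible because the functions satisfying the other requirements form a convex set, on which the integral takes values near $2\sin\frac32>0$ and near $2\sin4<0$. Define
\begin{gather*}
\Omega(y)=t\chi(y)\bigl(\cos y,\ \sin y,\ \cos2y,\dots,\cos(n-1)y\bigr),\\
u(s)=(\cos s,\sin s),\qquad p_0(s)=s .
\end{gather*}
For $n=2$, only the first two components of $\Omega$ are present.

\smallskip
\noindent\emph{Case (III).} Let $n=m=k$, with symplectic form $\sum dx_i\wedge dy_i$. Let $V=\{|y|<\frac12\}$ and let $j$ be the inclusion. Choose a smooth $\chi:\R\to[0,1]$, compactly supported in $(0,\frac12)$, with $\chi^{-1}(1)=\{\frac14\}$ and $\chi''(\frac14)<0$. Define
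$$
\Omega(y)=t\chi(|y|)\frac{y}{|y|},\qquad u(s)=\frac{(s,1)}{\sqrt{1+|s|^2}},\qquad p_0(s)=\frac{u(s)}4 .
$$
Here $\Omega$ is a gradient.

\smallskip
In all cases $j$ has constant Jacobian, and its first $k$ components are $x_1,\dots,x_k$. We identify $A$ with $j(A)$ and define
$$
f_0(x,y)=(x+\Omega(y),\,y)\ \text{ on }A,\qquad f_0=\mathrm{id}\ \text{ outside }A .
$$
Decreasing $t$ to $0$ gives an isotopy to the identity, and hence a preferred lift $F_0$. For $f$ near $f_0$, the letter $F$ denotes the lift near $F_0$, both on $\R^d$ and in the coordinates $(x,y)$. The formulas give the following properties.
\begin{enumerate}
\item[(A1)] $f_0\in\mathscr{G}^\infty$, and $f_0\to\mathrm{id}$ in the $C^\infty$ topology as $t\to0$.
\item[(A2)] For $s\in\Sigma$, the function $y\mapsto\langle u(s),\Omega(y)\rangle$ has maximum $t$. The maximum is attained only at $p_0(s)$, and the Hessian there is negative definite.
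\item[(A3)] The map $\omega_0=\Omega\circ p_0$ is real analytic on $\Sigma$, and its image lies in no affine hyperplane of $\R^n$. Moreover $\pi_k\circ\omega_0=tu$, where $\pi_k$ is the projection to the first $k$ coordinates.
\end{enumerate}
For the flux in (A1), note that $\int\Omega\,dy=0$ in cases (II) and (III). We fix open balls $V_1,V_2$ with $p_0(\Sigma)\subset V_1$, $\overline{V_1}\subset V_2$ and $\overline{V_2}\subset V$.

Let $\DC(\gamma,\tau)$ be the closed set of $\omega\in\R^n$ such that $\dist(\langle l,\omega\rangle,\Z)\geq\gamma|l|^{-\tau}$ for all $l\in\Z^n\setminus\{0\}$. The next lemma is a standard consequence of Pyartli's estimate \cite{Py69}: if $|g^{(i)}|\geq c>0$ on an interval, then $\{|g|<\beta\}$ has measure at most $C_i(\beta/c)^{1/i}$.

\begin{lemma}\label{lemD}
There are an integer $q\geq1$ and constants $\delta,\gamma,\tau,c_0>0$ such that every map $\omega:\Sigma\to\R^n$ with $\|\omega-\omega_0\|_{C^q}<\delta$ satisfies
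\begin{gather}
\Leb\{s\in\Sigma\,;\ \omega(s)\in\DC(\gamma,\tau)\}\geq\tfrac12\Leb(\Sigma),\label{eqD1}\\
|\pi_k\omega(s)-\pi_k\omega(s')|\geq c_0|s-s'|\qquad(s,s'\in\Sigma).\label{eqD2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\nu\in\R^n$ be a unit vector. By (A3) the function $\langle\nu,\omega_0\rangle$ is analytic and non-constant. So at each point of $\Sigma$ it has a non-zero directional derivative $\partial_e^i$ of some order $i\geq1$. By compactness, finitely many products $N\times(O\cap\Sigma)$, with $O$ a ball, cover the set of pairs $(\nu,s)$, and on each of them
$$
|\partial_e^i\langle\nu,\omega_0\rangle|\geq2c
$$
for a fixed $e$ and a fixed $i\leq q$. Here $q$ and $c>0$ are constants. If $\delta$ is small, the same bounds hold for $\omega$ with $c$ in place of $2c$. Pyartli's estimate on the lines parallel to $e$ and Fubini's theorem give
$$
\Leb\{s\,;\ |\langle\nu,\omega(s)\rangle-z|<\beta\}\leq C\beta^{1/q}\qquad(z\in\R,\ 0<\beta\leq1).
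$$
For $l\neq0$, at most $C|l|$ integers lie within distance $1$ of the range of $\langle l,\omega\rangle$. Taking $\nu=l/|l|$ and $\beta=\gamma|l|^{-\tau-1}$, we see that the set where $\omega(s)\notin\DC(\gamma,\tau)$ has measure at most
$$
C\gamma^{1/q}\sum_{l\neq0}|l|^{1-(\tau+1)/q}.
$$
The series converges for $\tau=q(n+2)$, and a small $\gamma$ gives \eqref{eqD1}. Finally, $u$ is bi-Lipschitz on $\Sigma$, so \eqref{eqD2} holds if $\delta$ is small.
\end{proof}

We will use the following parametrization, with the terminology of Hamilton \cite{Ha82}. There is a smooth tame map $\zeta\mapsto f_\zeta$, defined near $0$ in a tame Fr\'echet space and equal to $f_0$ at $\zeta=0$, whose values are smooth conservative diffeomorphisms. Every smooth conservative diffeomorphism near $f_0$ is $f_\zeta$ for some $\zeta$ near $0$. In cases (I) and (II), this holds because the volume-preserving diffeomorphisms of a closed manifold form a smooth tame Lie subgroup of the diffeomorphism group \cite[Theorem III.2.5.3]{Ha82}. In case (III), take $\zeta=(c_1,c_2,H)\in\R^n\times\R^n\times C^\infty(\T^{2n})$ and compose $f_0$ with the map $(x,y)\mapsto(x',y')$ generated by
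$$
x'=x+c_1+\partial_{y'}H(x,y'),\qquad y=y'+c_2+\partial_xH(x,y').
$$

\begin{lemma}\label{lemF}
Let $f\in\mathscr{G}^\infty$ be close to $f_0$. Let $\Lambda\subset\T^n\times V_2$ be a smooth graph over $\T^n$, Lagrangian in case (III). If $f(\Lambda)=\Lambda+(0,b)$ with $b\in\R^m$, then $b=0$.
\end{lemma}

\begin{proof}
In case (I), each of $\Lambda$ and $f(\Lambda)$ bounds a region containing $\T^{d-2}\times\{0\}$. As $f$ is close to $f_0$, it maps the first region onto the second. Their volumes differ by a non-zero constant times $b$, so $b=0$.

In cases (II) and (III), let $\alpha$ be the invariant form. Join the identity to $f_0$ as above, and $f_0$ to $f=f_\zeta$ along the segment from $0$ to $\zeta$. Let $X_\sigma$, $0\leq\sigma\leq1$, generate this conservative isotopy. Since volume is preserved,
$$
\int_0^1\!\!\int X_\sigma\,d\Leb\,d\sigma=\int\Delta_F\,d\Leb=0 .
$$
A closed form on a torus is cohomologous to its average, so $\int_0^1\iota_{X_\sigma}\alpha\,d\sigma$ is exact. Thus $\Lambda$ sweeps out zero volume in case (II), and each loop in $\Lambda$ sweeps out zero symplectic area in case (III). The isotopy keeps $\Lambda$ in $A$. By Stokes' theorem, the swept volume is $\pm b/9$, and the area swept by a loop homologous to the $x_i$-circle is $\pm b_i$.
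\end{proof}

\section{Invariant tori with degenerate twist}\label{sec3}
The constants of Lemma \ref{lemD} are now fixed. Let $\varepsilon>0$ be small. An \emph{$\varepsilon$-torus} of $f$, with \emph{frequency} $\omega\in\R^n$, \emph{height} $p\in\overline{V_1}$ and \emph{twist} $T\in\R^{n\times m}$, is the image $\Lambda$ of a smooth map $K=(K_x,K_y):\T^n\to A$ for which there are smooth maps $Y:\T^n\to\R^{m\times m}$ and $W:\T^n\to\R^{n\times m}$ such that:
\begin{enumerate}
\item[(B1)] $K(\theta)-(\theta,p)$, $Y-I$ and $W$ have $C^3$ norms less than $\varepsilon$;
\item[(B2)] $\Psi(\theta,\eta)=(K_x(\theta),\,K_y(\theta)+Y(\theta)\eta)$ is a conservative diffeomorphism of $\T^n\times\R^m$;
\item[(B3)] as $\eta\to0$,
$$
\Psi^{-1}\circ F\circ\Psi(\theta,\eta)=\Bigl(\theta+\omega+\bigl(T+W(\theta)-W(\theta+\omega)\bigr)\eta,\ \eta\Bigr)+O(|\eta|^2).
$$
\end{enumerate}
In particular $F(K(\theta))=K(\theta+\omega)$. Our aim in this section is to find such tori whose twist is orthogonal to a given direction.

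\begin{proposition}\label{prop3}
For every $\varepsilon>0$ there is a neighborhood $\mathscr{N}$ of $f_0$ in $\mathscr{G}^\infty$ with the following property. For $f\in\mathscr{N}$ there are maps $\omega,p$ on $\Sigma$ that are $\varepsilon$-close to $\omega_0,p_0$ in the $C^q$ norm. Whenever $\omega(s)\in\DC(\gamma,\tau)$, the map $f$ has an $\varepsilon$-torus with frequency $\omega(s)$ and height $p(s)$ whose twist satisfies $T^{\top}u(s)=0$.
\end{proposition}

Let $P$ be the product of a closed ball of $\R^n$, containing $\omega_0(\Sigma)$ in its interior, with $\overline{V_1}$. Put
$$
D=\{(\omega,p)\in P\,;\ \omega\in\DC(\gamma,\tau)\}.
$$
We first treat $\omega$ and $p$ as independent parameters.

\begin{lemma}\label{lemK}
For every $\varepsilon>0$ and every $f\in\mathscr{G}^\infty$ sufficiently close to $f_0$, there are $C^q$ maps $a:P\to\R^n$ and $T:P\to\R^{n\times m}$ with
$$
\|a-(\omega-\Omega(p))\|_{C^q}<\varepsilon,\qquad\|T-D\Omega(p)\|_{C^q}<\varepsilon,
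$$
and with the following property. If $(\omega,p)\in D$ and $a(\omega,p)=0$, then $f$ has an $\varepsilon$-torus with frequency $\omega$, height $p$ and twist $T(\omega,p)$.
\end{lemma}

This is a KAM statement of a familiar kind. We include a proof because we need the twist, as well as the counterterm, to be differentiable in the parameters. The tool is the implicit function theorem with quadratic error.

\begin{lemma}[Hamilton {\cite[Theorem III.3.3.1]{Ha82}}]\label{lemH}
Let $E(\zeta,z)$ be a smooth tame map from an open subset of a product of two tame Fr\'echet spaces to a third, with $E(0,z_0)=0$. Suppose that there are smooth tame maps $L(\zeta,z)h$, linear in $h$, and $\mathcal{Q}(\zeta,z)\{h',h\}$, bilinear in $(h',h)$, such that near $(0,z_0)$
$$
D_zE(\zeta,z)\,L(\zeta,z)h=h+\mathcal{Q}(\zeta,z)\{E(\zeta,z),h\}.
$$
Then, given a neighborhood of $z_0$, the equation $E(\zeta,z)=0$ has a solution $z$ in it for every $\zeta$ sufficiently close to $0$.
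\hfill$\square$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemK}]
We apply Lemma \ref{lemH} to all parameters in $D$ at once.

\smallskip
\noindent\textbf{Step 1: the spaces.}
Let $B$ be the algebra of restrictions to $D$ of $C^q$ functions on $P$. With the quotient norm it is a Banach space with a continuous product. Let $\mathcal{E}=C^\infty(\T^n,B)$, with the norms
$$
\|g\|_i=\max_{|\alpha|\leq i}\ \sup_\theta\|\partial_\theta^\alpha g(\theta)\|_B .
$$
These satisfy the usual interpolation inequalities. Grouping the Fourier coefficients into the blocks $e^i\leq1+|l|<e^{i+1}$ exhibits $\mathcal{E}$ as a tame direct summand of a space of exponentially decreasing sequences in a Banach space. So $\mathcal{E}$ is tame.

For $g\in\mathcal{E}$, write $[g]\in B$ for the mean over $\T^n$, and put $g_+(\theta)=g(\theta+\omega)$. Define $\Gamma g$ by
$$
\Gamma g-(\Gamma g)_+=g-[g],\qquad[\Gamma g]=0 .
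$$
The operators $g\mapsto g_+$ and $\Gamma$ have Fourier multipliers $e_l=e^{2\pi\sqrt{-1}\langle l,\omega\rangle}$ and $(1-e_l)^{-1}$. Their norms in $B\otimes\mathbb{C}$ are $O(|l|^q)$ and $O(|l|^{(q+1)(\tau+1)})$. To get the second bound, extend the multiplier to $P$ with a cutoff that vanishes where $|1-e_l|\leq\gamma|l|^{-\tau}$ and equals $1$ where $|1-e_l|\geq2\gamma|l|^{-\tau}$. Hence both operators are tame.

Differentiation, products and inversion of matrices near $I$ are smooth tame. So is the composition $(\Phi,w)\mapsto\Phi\circ K$, where
$$
\Phi\in C^\infty(\T^n\times\overline{V_2}),\qquad K(\theta)=(\theta,p)+w(\theta),
$$
and $w\in\mathcal{E}^d$ is small. Indeed $\|\Phi\circ K\|_0\leq C\|\Phi\|_{C^q}$, and the chain rule with interpolation gives
$$
\|\Phi\circ K\|_i\leq C_i\bigl(\|\Phi\|_{C^{i+q}}+\|\Phi\|_{C^{q+1}}\|w\|_i\bigr).
$$
By Taylor's formula, the derivatives of the composition are sums of products of compositions of the same kind with the variations of $w$.

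For $\lambda=(a,b)\in B^n\times B^m$ and $F=F_\zeta$, set
$$
E(\zeta;w,\lambda)=F\circ K+\lambda-K_+\in\mathcal{E}^d .
$$
This map is smooth tame. It vanishes at the \emph{base point} $\zeta=0$, $w=0$, $\lambda=(\omega-\Omega(p),0)$.

\smallskip
\noindent\textbf{Step 2: an adapted frame.}
Let $X=D_\theta K_x$ and $Z=D_\theta K_y$. Put $Y=1/\det X$ in cases (I) and (II), and $Y=(X^\top)^{-1}$ in case (III). Define
$$
M=\begin{pmatrix}X&0\\Z&Y\end{pmatrix},\qquad\Pi=M_+^{-1}\,(DF\circ K)\,M .
$$
Write $g\equiv g'$ if $g-g'=R(\zeta;w,\lambda)E$, where $R$ is a smooth tame family of linear operators. This relation is preserved by the shift, by $\Gamma$, and by multiplication by smooth tame functions of $(\zeta;w,\lambda)$. Differentiating the definition of $E$ gives $(DF\circ K)D_\theta K=D_\theta K_++D_\theta E$. Therefore
$$
\Pi\equiv\begin{pmatrix}I&S\\0&Q\end{pmatrix},
$$
where $S$ and $Q$ denote the two right-hand blocks of $\Pi$.

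We claim that $Q\equiv I$. In cases (I) and (II), $\det M=\det DF=1$, so $1=\det\Pi\equiv Q$. In case (III), the matrix of the symplectic form in the frame $M$ is
$$
J=\begin{pmatrix}N&I\\-I&0\end{pmatrix},\qquad N=X^\top Z-Z^\top X .
$$
The entries $N_{ii'}=\partial_{i'}\langle\partial_iK_x,K_y\rangle-\partial_i\langle\partial_{i'}K_x,K_y\rangle$ have mean zero. Since $F$ is symplectic, $\Pi^\top J_+\Pi=J$. The first block row of this identity gives
$$
N_+\equiv N,\qquad N_+S+Q\equiv I .
$$
Hence $N=\Gamma(N-N_+)\equiv0$, and $Q\equiv I$. In all cases, then,
\begin{equation}\label{eqPi}
\Pi\equiv\Pi_0:=\begin{pmatrix}I&S\\0&I\end{pmatrix}.
\end{equation}

\smallskip
\noindent\textbf{Step 3: an approximate inverse.}
The derivative of $E$ in the direction $(\dot w,\dot\lambda)=(M\xi,\dot\lambda)$ is
\begin{equation}\label{eqLin}
M_+(\Pi\xi-\xi_+)+\dot\lambda .
\end{equation}
For $h\in\mathcal{E}^d$, write $M_+^{-1}h=(g_1,g_2)\in\mathcal{E}^n\times\mathcal{E}^m$ and put
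$$
\ell(h)=\bigl([g_1-S\,\Gamma g_2],\ [g_2]\bigr)\in B^d .
$$
The map $\ell$ is $B$-linear. Its restriction $\ell_0$ to $B^d$ is thus a matrix over $B$. At the base point $M=I$ and $\ell_0=I$, so $\ell_0$ is invertible nearby.

Given $h$, let $\dot\lambda=\ell_0^{-1}\ell(h)$ and $(g_1',g_2')=M_+^{-1}(h-\dot\lambda)$, and put
$$
\xi_2=\Gamma g'_2,\qquad\xi_1=\Gamma(g'_1-S\xi_2),\qquad Lh=(M\xi,\dot\lambda).
$$
Because $\ell(h-\dot\lambda)=0$, both arguments of $\Gamma$ have mean zero. Therefore $\Pi_0\xi-\xi_+=(g'_1,g'_2)$, and \eqref{eqLin} equals
$$
h+M_+(\Pi-\Pi_0)\xi .
$$
By \eqref{eqPi}, the last term has the form $\mathcal{Q}\{E,h\}$. All the maps involved are smooth tame by Step 1.

\smallskip
\noindent\textbf{Step 4: the tori.}
By Lemma \ref{lemH}, if $f=f_\zeta$ is close to $f_0$, then $E=0$ has a solution $(w,a,b)$ as close to the base point as we wish. At the base point $S=D\Omega(p)$. Hence $T=[S]$ is close to $D\Omega(p)$ in $B$, and $W=\Gamma S$ is small in $\mathcal{E}$. By the definition of the quotient norm, $a$ and $T$ have extensions to $P$ with the stated bounds.

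Now evaluate at a point $(\omega,p)\in D$ where $a=0$. Property (B1) holds, so $\Lambda=K(\T^n)$ is a graph and $\Psi$ is a diffeomorphism. In cases (I) and (II) its Jacobian is $Y\det X=1$. In case (III), $E=0$ implies $N=0$, so $\Lambda$ is Lagrangian. Then
$$
\Psi^*(y\cdot dx)=K^*(y\cdot dx)+\eta\cdot d\theta,
$$
and the first term on the right is closed. This proves (B2).

We have $F\circ K=K_+-(0,b)$, and Lemma \ref{lemF} gives $b=0$. Finally, $D\Psi(\theta,0)=M(\theta)$, while $\Pi=\Pi_0$ and $S=T+W-W_+$. This proves (B3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop3}]
Apply Lemma \ref{lemK} with a number $\varepsilon'\leq\varepsilon$. For $s\in\Sigma$, consider the $n+m$ equations
\begin{equation}\label{eqSel}
a(\omega,p)=0,\qquad T(\omega,p)^\top u(s)=0
\end{equation}
in the $n+m$ unknowns $(\omega,p)$. They are $O(\varepsilon')$-close in the $C^q$ norm to
$$
\omega-\Omega(p)=0,\qquad\nabla_p\langle u(s),\Omega(p)\rangle=0 .
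$$
By (A2) the latter system has the solution $(\omega_0(s),p_0(s))$, which lies in the interior of $P$. Its Jacobian matrix there is block triangular, and the diagonal blocks are $I$ and a negative definite Hessian. The ordinary implicit function theorem and the compactness of $\Sigma$ give a $C^q$ solution $(\omega(s),p(s))$ of \eqref{eqSel}, which tends to $(\omega_0,p_0)$ in the $C^q$ norm as $\varepsilon'\to0$. When $\omega(s)\in\DC(\gamma,\tau)$, Lemma \ref{lemK} provides the torus.
\end{proof}

\section{Construction of exposed rotation vectors}\label{sec4}
We now compare the tori of Proposition \ref{prop3} with all the other orbits.

\begin{proposition}\label{prop4}
There is $c_1>0$ such that the following holds when $\varepsilon$ and the neighborhood $\mathscr{N}$ of Proposition \ref{prop3} are small enough. Let $f\in\mathscr{N}$, let $\omega(s)\in\DC(\gamma,\tau)$, and let $\Lambda$ be the corresponding torus. Then there is a smooth function $\psi$ on $\T^d$, with $\|\psi\|_{C^2}\leq1$, such that
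\begin{equation}\label{eqCal}
\langle u(s),\Delta_F(z)\rangle+\psi(f(z))-\psi(z)\leq\langle u(s),\omega(s)\rangle-c_1\dist(z,\Lambda)^2
\end{equation}
for all $z\in\T^d$.
\end{proposition}

\begin{proof}
Write $u=u(s)$ and $\omega=\omega(s)$. Define $\psi_0$ on $\T^n\times\R^m$ by
$$
\psi_0(\Psi(\theta,\eta))=\langle u,\ \theta-K_x(\theta)+W(\theta)\eta\rangle .
$$
Multiply $\psi_0$ by a fixed cutoff in $y$ that equals $1$ on $V_1$ and is supported in $V_2$, and extend the product by zero. This gives a function $\psi$ on $\T^d$. By (B1), $\|\psi\|_{C^2}=O(\varepsilon)$. Let $\varphi$ be the left-hand side of \eqref{eqCal}.

First we compute $\varphi$ near $\Lambda\subset\T^n\times V_1$. Since $u\in\R^k$ and the first $k$ components of $j$ are $x_1,\dots,x_k$, we have $\varphi=\Theta\circ F-\Theta$ there, where $\Theta=\langle u,x\rangle+\psi_0$. Now $\Theta\circ\Psi(\theta,\eta)=\langle u,\theta+W(\theta)\eta\rangle$. When (B3) is substituted, the terms of first order containing $W$ cancel, leaving
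$$
\varphi(\Psi(\theta,\eta))=\langle u,\omega\rangle+\langle T^\top u,\eta\rangle+O(|\eta|^2).
$$
As $T^\top u=0$, we conclude that
\begin{equation}\label{eqCrit}
\varphi=\langle u,\omega\rangle\quad\text{and}\quad d\varphi=0\qquad\text{at every point of }\Lambda .
\end{equation}

Next let $\varphi_0=\langle u,\Delta_{F_0}\rangle$. This function equals $\langle u,\Omega(y)\rangle$ on $A$ and vanishes elsewhere. By (A2) and compactness, there are $\kappa,c>0$, independent of $s$, with the following properties. On the tube
$$
U_s=\T^n\times\{|y-p_0(s)|\leq\kappa\}\subset\T^n\times V_1
$$
we have $D_y^2\varphi_0\leq-4cI$, and on $\T^d\setminus U_s$ we have $\varphi_0\leq t-4c$.

If $\varepsilon$ and $\mathscr{N}$ are small, then $\varphi$ is $C^2$-close to $\varphi_0$ and $\langle u,\omega\rangle$ is close to $t$, uniformly in $s$. Thus
$$
D_y^2\varphi\leq-2cI\ \text{ on }U_s,\qquad\varphi\leq\langle u,\omega\rangle-c\ \text{ on }\T^d\setminus U_s .
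$$
Moreover $\Lambda$ is a graph $y=g(x)$ inside $U_s$. The fibres of $U_s$ are convex, so \eqref{eqCrit} and Taylor's formula give
$$
\varphi(x,y)\leq\langle u,\omega\rangle-c|y-g(x)|^2\qquad\text{on }U_s .
$$
The estimates inside and outside $U_s$ together imply \eqref{eqCal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\varepsilon<\delta$ and $\mathscr{N}$ as in Proposition \ref{prop4}. There are an integer $r_1\geq1$ and $\delta_1>0$ such that $\mathscr{N}$ contains every $f\in\mathscr{G}^\infty$ with $\|F-F_0\|_{C^{r_1}}<\delta_1$. Put $r_0=r_1+1$ and, for $r\geq r_0$,
$$
\mathscr{U}^r=\{f\in\mathscr{G}^r\,;\ \|F-F_0\|_{C^{r_1}}<\delta_1\}.
$$

Let $f\in\mathscr{U}^r$. By Zehnder's smoothing theorems \cite{Ze77}, a volume-preserving or symplectic diffeomorphism of class $C^{r_1+1}$ is a $C^{r_1}$ limit of smooth ones of the same kind. In cases (II) and (III), composition with small translations restores zero flux. Hence $f$ is a uniform limit of maps $f_i\in\mathscr{N}$. If $r=\infty$ we simply take $f_i=f$.

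Let $\omega_i$ be the frequency map of $f_i$ given by Proposition \ref{prop3}. By the Arzel\`a--Ascoli theorem, we may assume that $\omega_i$ converges uniformly to a map $\omega$, which satisfies \eqref{eqD2}. Let $\Sigma_*$ be the set of $s$ such that $\omega_i(s)\in\DC(\gamma,\tau)$ for infinitely many $i$. By \eqref{eqD1},
$$
\Leb(\Sigma_*)\geq\tfrac12\Leb(\Sigma).
$$

Fix $s\in\Sigma_*$. Then $\omega(s)\in\DC(\gamma,\tau)$. Along a subsequence, the embeddings $K_i$ converge in the $C^2$ norm by (B1), and the functions $\psi_i$ of Proposition \ref{prop4} converge uniformly. The limits are an embedding $K$, with $F(K(\theta))=K(\theta+\omega(s))$, and a continuous function $\psi$ for which \eqref{eqCal} holds with $\Lambda=K(\T^n)$.

The torus $\Lambda$ carries exactly one invariant probability measure $\mu_s$. Every orbit in $\Lambda$ has rotation vector $v(s)=j_*\omega(s)$, where $j_*:\R^n\to\R^d$ is the map induced on homology. So $v(s)\in\rho(F)$ and $\pi_kv(s)=\pi_k\omega(s)$. In particular $v(s)$ is irrational.

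For any invariant probability measure $\mu$, integration of \eqref{eqCal} yields
\begin{equation}\label{eqMax}
\Bigl\langle u(s),\int\Delta_F\,d\mu\Bigr\rangle\leq\langle u(s),v(s)\rangle-c_1\int\dist(z,\Lambda)^2\,d\mu(z).
\end{equation}
The last integral is positive unless $\mu=\mu_s$. Thus $v(s)$ is an exposed point of $\rho(F)$, and $\mu_s$ is the only invariant probability measure with this rotation vector.

Finally, \eqref{eqD2} gives $|v(s)-v(s')|\geq c_0|s-s'|$. So $\Sigma_*$ is a Lipschitz image of $v(\Sigma_*)$. Since $\Sigma_*$ has positive measure in $\R^{k-1}$, the set $v(\Sigma_*)$ has positive $(k-1)$-dimensional Hausdorff measure.
\end{proof}

\begin{remark}
In cases (I) and (III) one may also require the convex hull of the rotation set to have non-empty interior. Choose $2d$ disjoint straight circles in the homology classes $\pm e_1,\dots,\pm e_d$, away from the support of $f_0$. There is a conservative flow supported near them, Hamiltonian in case (III), that runs along each circle at unit speed. Compose $f_0$ with its time-$1/i$ map, for a large integer $i$. The result lies in $\mathscr{U}^r$ and has periodic orbits with rotation vectors $\pm e_1/i,\dots,\pm e_d/i$. A further small perturbation makes these $2d$ orbits non-degenerate, and they then persist on an open subset of $\mathscr{U}^r$.
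\end{remark}

\begin{proof}[Proof of Theorem \ref{thm2}]
By (A1), for small $t$ the map $f_0$ lies in the interior of the prescribed neighborhood. We replace $\mathscr{U}^\infty$ by its intersection with that interior.

Let $f\in\mathscr{U}^\infty$ and $s\in\Sigma_*$. Write $u=u(s)$, and let $\Psi$ be the smooth conservative map of (B2). Take a smooth function $\beta$ on $\R^m$ with small support that equals $1$ near $0$. Put
$$
G(\eta)=(\eta\beta(\eta))'\,u\ \text{ in cases (I), (II)},\qquad
G(\eta)=\nabla\bigl(\beta(\eta)\langle u,\eta\rangle\bigr)\ \text{ in case (III)}.
$$
Then $G(0)=u$ and $\int G\,d\eta=0$. Define $g_\sigma$ near $\Lambda$ by
$$
g_\sigma(\Psi(\theta,\eta))=\Psi(\theta+\sigma G(\eta),\eta),
$$
and extend it by the identity. This is a smooth conservative flow. By the ergodic theorem its mean displacement is the integral of the rotation vectors of its orbits. That integral is a multiple of $j_*\int G\,d\eta=0$. Hence $g_\sigma\circ f\in\mathscr{G}^\infty$, and $g_\sigma\circ f\to f$ as $\sigma\to0$.

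The map $g_\sigma\circ f$ preserves $\Lambda$ and has frequency $\omega(s)+\sigma u$ on it. Its rotation set therefore contains a vector $v'$ with $\langle u,v'\rangle=\langle u,v(s)\rangle+\sigma$. By \eqref{eqMax}, $v'\notin\rho(F)$ for any $\sigma>0$. So the rotation set of $f$ is not stable.
\end{proof}

\end{document}
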